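# A one-page proof of the Fang–Koike Stein kernel bound on rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Koike bounded the error of normal approximation on rectangles in $\mathbb R^d$ for a random vector that has a Stein kernel. We give a short, self-contained proof of a slightly stronger form of their theorem, with an explicit constant. The main point is that the weighted sum of the absolute Taylor coefficients of a Gaussian-smoothed rectangle factorizes over the coordinates, and each factor is at most $1+1/d$. We also show that the logarithm of the Stein discrepancy in the theorem cannot be removed.

## 1. Introduction

Throughout, $d\ge3$ and $L=\log d>1$. Let $W$ be an integrable, centered random vector in $\mathbb R^d$. A *Stein kernel* for $W$ is a measurable matrix-valued function $\tau$ such that $\tau(W)$ is integrable and
$$
E[W\cdot\nabla f(W)]=E\langle\tau(W),\nabla^2f(W)\rangle \tag{1}
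$$
for every smooth $f$ with bounded partial derivatives of all orders. Here $\langle S,T\rangle=\sum_{j,k}S_{jk}T_{jk}$.

Let $Z\sim N(0,\Sigma)$, and let $\sigma_*^2>0$ be the smallest eigenvalue of $\Sigma$. We do not assume $\Sigma=\operatorname{Cov}(W)$. Put
$$
D=\frac1{\sigma_*^2}\,E\max_{j,k}|\Sigma_{jk}-\tau_{jk}(W)|,
\qquad
\rho=\sup_A|P(W\in A)-P(Z\in A)|,
$$
where $A$ ranges over the rectangles $\prod_j(a_j,b_j)$ with $-\infty\le a_j\le b_j\le\infty$.

Fang and Koike [FK, Theorem 1.1] proved that
$$
\rho\le C\,D\,(\log d)\,\bigl(|\log(\underline\sigma D/\overline\sigma)|\vee1\bigr), \tag{2}
$$
where $C$ is an absolute constant and $\underline\sigma^2,\overline\sigma^2$ are the smallest and largest diagonal entries of $\Sigma$. We prove the following.

**Theorem 1.** *With the right side read as $0$ when $D=0$,*
$$
\rho\le100\,D\,(\log d)\,\log(1+1/D).
$$

Theorem 1 implies (2) with $C=200$. Indeed, (2) is trivial if $D>1$. If $0<D\le1$, then
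$$
\log(1+1/D)\le\log2+|\log D|\le2\bigl(|\log(\underline\sigma D/\overline\sigma)|\vee1\bigr).
$$

### Previous proofs

The hard part of (2) is a bound of order $\log d$ on the sum of the absolute second derivatives of a Gaussian-smoothed rectangle. Bounds of this kind go back to Bentkus [B] and to Anderson, Hall and Titterington [AHT].

- Fang and Koike prove the derivative bound by solving a $d$-variable maximization problem, using monotonicity lemmas for Hermite functions [FK, Appendix A.2]. They combine it with Götze's solution of the Stein equation, the Bhattacharya–Rao smoothing inequality and Nazarov's anti-concentration inequality.
- Fang, Koike, Liu and Zhao [FKLZ, Theorem 1.2] extend the Stein kernel bound to polytopes. They obtain the derivative bound from the divergence theorem and the geometry of faces, and they keep the other three ingredients.
- Aronow and Lopatto [AL, Lemma 3.1] give the most elementary treatment of the derivative bound that I know, in a stronger form that is localized near the boundary. They estimate Gaussian strips at the endpoints of the intervals, dominate elementary symmetric polynomials by a generating product, and treat near and far coordinates separately.

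When $W$ is itself Gaussian, Lopes and Masini [LM, Theorem 2.2] prove a bound of the same shape as Theorem 1, with a finer discrepancy that allows singular $\Sigma$. For sums of independent vectors with unrestricted covariance, see [LM] and [CCKK]. We do not recover those results.

### What is new

The new ingredient is inequality (3) below, with its proof. The proof needs one exponential moment of a standard normal variable. It involves no maximization, no geometry and no case distinction. It does not even use that the sides of the rectangle are intervals.

The second-order terms of (3) control a Gaussian interpolation, and the first-order terms give the anti-concentration we need. The Stein equation, the Bhattacharya–Rao inequality and Nazarov's inequality are therefore not used. Beyond basic calculus and probability, we use only Gaussian integration by parts and the bound $E\|G\|_\infty\le\sqrt{2\log(2d)}$ for $G\sim N(0,I_d)$.

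The other devices are standard. We use Cauchy's majorants for power series, and we split an isotropic part off a Gaussian vector as in [FK]. We also use Slepian's interpolation with a little added noise, as for example in [LM].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 contains two complements that the proof does not need.

## 2. The product lemma

Write $\|\nabla^ru\|_1=\sum_{j_1,\dots,j_r}|\partial_{j_1}\cdots\partial_{j_r}u|$. Below, $g\sim N(0,1)$ and $G\sim N(0,I_d)$.

**Lemma 2.** *Let $A=I_1\times\dots\times I_d$ be a product of Borel sets. Let $Y\sim N(0,\Gamma)$, where all eigenvalues of $\Gamma$ are at least $\sigma^2>0$. Put $u(x)=P(x+Y\in A)$ and $\delta=(6L)^{-1/2}$. Then, for every $x$,*
$$
\sum_{\alpha\in\mathbb N_0^d}\frac{(\sigma\delta)^{|\alpha|}}{\alpha!}\,|\partial^\alpha u(x)|\le e. \tag{3}
$$
*In particular,*
$$
\|\nabla u(x)\|_1\le\frac{7\sqrt L}{\sigma},\qquad \|\nabla^2u(x)\|_1\le\frac{33L}{\sigma^2}. \tag{4}
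$$

*Proof.* By scaling, take $\sigma=1$. Then $Y$ has the law of $Y'+G$, with $Y'$ Gaussian and independent of $G$. Translates of product sets are product sets. So, by conditioning on $Y'$ and the triangle inequality, we may assume $Y=G$ and $x=0$.

Now $u(z)=\prod_jP(z_j+g\in I_j)$, so the sum in (3) is a product of $d$ factors of the form
$$
S=\sum_{k\ge0}\frac{\delta^k}{k!}|p^{(k)}(0)|,\qquad p(z)=P(z+g\in I).
$$
It suffices to show that $S\le1+1/d$.

Passing to the complement of $I$ and shifting the Gaussian density gives
$$
p(z)=1-E\bigl[e^{zg-z^2/2};\,g\notin I\bigr]. \tag{5}
$$
The Taylor coefficients of $z\mapsto e^{zg-z^2/2}$ are bounded in absolute value by those of $z\mapsto e^{z|g|+z^2/2}$. Apply this to the terms $k\ge1$ of $S$. With $M=e^{\delta|g|+\delta^2/2}$, we get
$$
S\le P(g\in I)+E[M-1;\,g\notin I]=1+E[M-2;\,g\notin I]\le1+E(M-2)_+ .
$$

Take $m=4L\ge4$. Bernoulli's inequality gives $(M/2)^m\ge\frac m2(M-2)_+\ge2(M-2)_+$. Since $Ee^{t|g|}\le2e^{t^2/2}$ and $\log16>8/3$,
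$$
E(M-2)_+\le2^{-m}e^{m(m+1)\delta^2/2}=16^{-L}e^{(4L+1)/3}\le e^{-L}=\frac1d .
$$
This proves (3).

The terms of (3) with $|\alpha|=r$ sum to $(\sigma\delta)^r\|\nabla^ru(x)\|_1/r!$. So (4) follows from $e\sqrt6<7$ and $12e<33$. ∎

## 3. Proof of Theorem 1

Dividing $W$ and $Z$ by $\sigma_*$ changes neither $\rho$ nor $D$, so assume $\sigma_*=1$. Take $W,Z,G$ independent. Fix $s>0$ with $s\ge D$.

**Step 1: comparison after adding the noise $s^2G$.** For a rectangle $B$, the function $f(x)=P(x+s^2G\in B)$ is smooth, with bounded derivatives of all orders. Put $X_\theta=W\cos\theta+Z\sin\theta$ for $0\le\theta\le\pi/2$. We use (1) conditionally on $Z$, and Gaussian integration by parts conditionally on $W$, to get
$$
\frac{d}{d\theta}Ef(X_\theta)
=E\bigl[(Z\cos\theta-W\sin\theta)\cdot\nabla f(X_\theta)\bigr]
=\sin\theta\cos\theta\;E\langle\Sigma-\tau(W),\nabla^2f(X_\theta)\rangle .
$$
Moreover $E[\nabla^2f(X_\theta)\mid W]=\nabla^2u(W\cos\theta)$, where $u(x)=P(x+Z\sin\theta+s^2G\in B)$. The Hessian bound in (4) applies to $u$ with $\sigma^2=\sin^2\theta+s^4$. Hence
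$$
\begin{aligned}
|P(W+s^2G\in B)-P(Z+s^2G\in B)|
&\le33LD\int_0^{\pi/2}\frac{\sin\theta\cos\theta}{\sin^2\theta+s^4}\,d\theta\\
&=\tfrac{33}2LD\log(1+s^{-4})\\
&\le 66\,Ls\log(1+1/s)=:\eta .
\end{aligned}\tag{6}
$$

**Step 2: removing the noise.** Fix $A=\prod_j(a_j,b_j)$. For real $r$, define the possibly empty rectangle
$$
A^r=\{x:x_j<b_j+r\ \text{for all }j\}\cap\{x:x_j>a_j-r\ \text{for all }j\}.
$$
The two sets on the right increase with $r$, and they are translates of fixed orthants by $\pm r(1,\dots,1)$. By the gradient bound in (4), the probability that $Z$ lies in a given one of them is $7\sqrt L$-Lipschitz in $r$. A union bound then gives
$$
|P(Z\in A^r)-P(Z\in A)|\le14\sqrt L\,|r|. \tag{7}
$$

By Markov's inequality, $\beta:=P(\|s^2G\|_\infty>s)\le sE\|G\|_\infty\le2s\sqrt L$. Using (6) with $B=A^s$ and with $B=A^{-s}$, we obtain
$$
\begin{aligned}
P(W\in A)&\le P(W+s^2G\in A^{s})+\beta\le P(Z+s^2G\in A^{s})+\eta+\beta\le P(Z\in A^{2s})+\eta+2\beta,\\
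P(W\in A)&\ge P(W+s^2G\in A^{-s})-\beta\ge P(Z+s^2G\in A^{-s})-\eta-\beta\ge P(Z\in A^{-2s})-\eta-2\beta .
\end{aligned}
$$
Together with (7), this yields
$$
\rho\le66\,Ls\log(1+1/s)+32\,s\sqrt L .
$$

If $s\le1/2$, then $\log(1+1/s)>1$, so $\rho\le100\,Ls\log(1+1/s)$. If $s>1/2$, the same bound is trivial, because $s\log(1+1/s)\ge s/(1+s)>1/3$. Take $s=D$, or let $s\downarrow0$ if $D=0$. ∎

## 4. Two complements

### 4.1 The derivative bound with shifts

Fang and Koike also treat exchangeable pairs, nonlinear statistics and locally dependent sums [FK, Theorems 1.2–1.4]. For these they need higher derivatives, and in the first two cases a supremum over small shifts inside the sum. The argument of Section 2 gives this as well. The next statement contains Lemmas 2.2 and 2.3 of [FK] in full. It therefore replaces their Appendix A.2 in the proofs of those three theorems, whose remaining steps we do not change.

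**Proposition 3.** *In the setting of Lemma 2, let $K\ge1$, $h=K/\sqrt L$ and $a=e^{-9K^2-2}$. Then, for every $x$ and every integer $r\ge1$,*
$$
\sum_{j_1,\dots,j_r}\ \sup_{\|y\|_\infty\le\sigma h}|\partial_{j_1}\cdots\partial_{j_r}u(x+y)|\le\frac{e\,r!}{(aK)^r}\,\frac{L^{r/2}}{\sigma^r}.
$$

*Proof.* As before, reduce to $\sigma=1$, $Y=G$ and $x=0$. The suprema also factorize over the coordinates. So it suffices to show that, for $J=[-h,h]$,
$$
S'=\sum_{k\ge0}\frac{(ah)^k}{k!}\sup_J|p^{(k)}|\le1+\frac1d .
$$
Translate $I$ and $J$ together so that the maximum of $p$ on $J$ is attained at $0$. Then $\sup_Jp=P(g\in I)$ and $J\subset[-2h,2h]$.

Put $M(t)=e^{t|g|+t^2/2}$. For $k\ge1$, (5) and the same comparison of Taylor coefficients give $\sup_J|p^{(k)}|\le E[M^{(k)}(2h);\,g\notin I]$. Since $a\le1$, we have $\sum_{k\ge1}(ah)^kM^{(k)}(2h)/k!\le aM(3h)$. Hence
$$
S'\le E\max\{1,aM(3h)\}\le1+a^LE[M(3h)^L]\le1+2a^Le^{9K^2L}=1+\frac2{d^2}\le1+\frac1d .
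$$
This completes the proof. ∎

### 4.2 The factor $\log(1+1/D)$ is necessary

For fixed $d$, the dependence on $D$ in Theorem 1 is optimal. I have not seen this in the literature.

**Proposition 4.** *There is an absolute constant $c>0$ with the following property. For every $d\ge3$, with $\Sigma$ the identity matrix, there are centered vectors $W$ with Stein kernels for which $D>0$ is arbitrarily small and $\rho\ge cD\log(1+1/D)$.*

*Proof.* We construct $W$ in $\mathbb R^2$. Appending $d-2$ independent standard normal coordinates, and an identity block to the kernel, keeps $D$ unchanged and does not decrease $\rho$. Below, $\Delta$ is the Laplacian, $\varphi$ is the standard normal density on $\mathbb R^2$, and $C$ denotes absolute constants.

Fix a smooth function $\chi$ supported in the unit disc, with $\chi(0)=1$. For $0<\varepsilon<1/2$ and $0<\kappa\le1$, put
$$
\ell(x)=\log(\varepsilon+|x|^2),\qquad w=-\kappa\varepsilon\chi\ell,\qquad q=\varphi+\partial_{12}w,\qquad v=\Delta w+x\cdot\nabla w .
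$$
On the unit disc, $|\ell|$, $|\nabla\ell|$ and $|\partial_{12}\ell|$ are at most $1/\varepsilon$. Thus $|\partial_{12}w|\le C\kappa$, and we can fix an absolute $\kappa$ for which $q\ge\varphi/2$. By integration by parts, $q$ is a probability density with mean zero. Let $W$ have density $q$.

For $f$ as in (1), we have $\int(\Delta f-x\cdot\nabla f)\varphi=0$. Writing $F=\partial_{12}f$ and integrating by parts,
$$
\int(\Delta f-x\cdot\nabla f)\,q=\int(\Delta F-x\cdot\nabla F-2F)\,w=\int Fv .
$$
So $\tau_{11}=\tau_{22}=1$ and $\tau_{12}=\tau_{21}=-v/(2q)$ define a Stein kernel for $W$, with $D=\frac12\int|v|$.

The integrals of $|\ell|$ and $|\nabla\ell|$ over the unit disc are bounded uniformly in $\varepsilon$. Also, $\Delta\ell=4\varepsilon/(\varepsilon+|x|^2)^2$ is positive and has integral $4\pi$ over $\mathbb R^2$. Hence $D\le C\varepsilon$. On the other hand,
$$
\rho\ge\int_{(0,\infty)^2}\partial_{12}w=w(0)=\kappa\varepsilon\log(1/\varepsilon).
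$$
In particular $D>0$, by Theorem 1. Since $t\mapsto t\log(1+1/t)$ is increasing, $D\log(1+1/D)\le C\varepsilon\log(1/\varepsilon)\le C\rho/\kappa$. ∎

## References

[AHT] N. H. Anderson, P. Hall and D. M. Titterington, Edgeworth expansions in very-high-dimensional problems, *J. Statist. Plann. Inference* 70 (1998).

[AL] P. M. Aronow and P. Lopatto, Optimal central limit theorem for bounded random variables in high dimensions, arXiv:2609.07067.

[B] V. Bentkus, Smooth approximations of the norm and differentiable functions with bounded support in Banach space $\ell_\infty^k$, *Lithuanian Math. J.* 30 (1990).

[CCKK] V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike, Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions, arXiv:2611.21474.

[FK] X. Fang and Y. Koike, High-dimensional central limit theorems by Stein's method, *Ann. Appl. Probab.* 31 (2021); arXiv:2001.10917.

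[FKLZ] X. Fang, Y. Koike, S.-H. Liu and Y.-K. Zhao, High-dimensional central limit theorems by Stein's method in the degenerate case, *Ann. Appl. Probab.*, to appear; arXiv:2305.17365.

[LM] M. E. Lopes and R. Masini, High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance, arXiv:2611.17923.
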